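\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Reset}{\textsf{Reset}}
\def\dd{\mathinner{.\,.}}

\title{Minimal Rotation and Maximal Suffix with $n+o(n)$ Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The lexicographically minimal rotation is the standard canonical form of a circular string. For a string of length $n$ over an ordered alphabet, it can be found in linear time [Booth, \emph{Inf.~Process.~Lett.}~1980] and with at most $3n/2$ three-way letter comparisons [Shiloach, \emph{J.~Algorithms}~1981]. For the closely related maximal suffix, the constant $3/2$ has been lowered to $4/3$ [Franceschini and Hagerup, \emph{J.~Discrete Algorithms}~2011]. Both problems require $n-1$ comparisons, as they generalize finding the largest of $n$ letters. These bounds leave the leading constant undetermined.

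We show that the constant is $1$ for both problems. We give deterministic algorithms that find the minimal rotation with $n+\cO(n/\log\log n)$ comparisons and the maximal suffix with $n+\cO(n^{2/3})$ comparisons in the worst case. The first algorithm sorts the rotations that start at a sparse set of anchors, which exposes the long repeats of the string before any candidate is eliminated. The second one keeps a reserve of unexamined positions and carries its conclusions over from one occurrence of a substring to another.

As a negative result, we show that the Lyndon factorization, a usual route to both problems, requires $n-1+\lfloor n/4\rfloor$ comparisons.
\end{abstract}

\section{Introduction}

A circular string of length $n$ can be written down starting from any of its $n$ positions. The usual way to remove this ambiguity is to choose the lexicographically smallest of these strings, called the \emph{minimal rotation}~\cite{Booth80,Shiloach81}. Its counterpart for ordinary strings is the \emph{maximal suffix}, which underlies critical factorizations and constant-space pattern matching~\cite{CP91}.

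\begin{example}
Let $T=\texttt{banana}$, with positions numbered from $0$. The minimal rotation of $T$ is \texttt{abanan} and it starts at position $5$. The maximal suffix of $T$ is \texttt{nana} and it starts at position $2$.
\end{example}

The classic algorithms for these problems access the string only by comparing two of its letters, with outcome $<$, $=$, or $>$. We ask how many such comparisons are needed. If all letters are distinct, both problems amount to finding an extreme letter, and so $n-1$ comparisons are necessary. Booth~\cite{Booth80} gave a linear-time algorithm for the minimal rotation. Shiloach~\cite{Shiloach81} gave one that makes at most $3n/2$ comparisons, and we are not aware of any later improvement of this constant. For the maximal suffix, the bound stood at $3n/2-\cO(1)$ for more than 25 years, until Franceschini and Hagerup~\cite{FH11} lowered it to $4n/3-5/3$.

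The gap between the lower and the upper bounds is due to equal letters. Suppose that we have spent $n-1$ comparisons to find all occurrences of the largest letter. We must now break the tie between these occurrences by comparing the letters that follow them, and each of those letters has already lost a comparison. This second payment can be linear in $n$ for two different reasons.
\begin{description}
\item[Many short ties:] In a string $zx_1zx_2\ldots zx_{n/2}$ whose largest letter is $z$, we also need the largest $x_i$. Comparing each $x_i$ with $z$ tells us nothing about it.
\item[One long tie:] In a string $zUxzUy$, we need to verify that the two copies of $U$ are equal. Comparing each of their letters with $z$ does not help with this. The circular case is harder here, because a copy of $U$ may cover the very position at which the algorithm starts reading.
\end{description}

We show that the second payment can be avoided for all but $o(n)$ letters. All our algorithms are deterministic, and all bounds hold in the worst case. Our contributions are as follows:

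\begin{enumerate}
\item In Section~\ref{sec:rot} we show that all starting positions of the minimal rotation can be found with $n+\cO(n/\log\log n)$ comparisons. The comparison complexity of canonizing a circular string is thus $(1+o(1))n$.
\item In Section~\ref{sec:suf} we show that the maximal suffix can be found with $n+\cO(n^{2/3})$ comparisons in $\cO(n\alpha(n))$ time, where $\alpha$ is the inverse Ackermann function. The comparison complexity of this problem is thus also $(1+o(1))n$.
\item In Section~\ref{sec:lyn} we show that computing the Lyndon factorization requires $n-1+\lfloor n/4\rfloor$ comparisons. Hence no algorithm that computes the whole factorization can match our bounds.
\end{enumerate}

Section~\ref{sec:prel} fixes the notation and recalls the known tools that we use. Section~\ref{sec:related} discusses other related works.

\section{Preliminaries}\label{sec:prel}

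We fix a string $T=T[0]\ldots T[n-1]$, with $n\geq 2$, over a totally ordered alphabet. We write $[a,b)$ for the set $\{a,\ldots,b-1\}$ and $T[a\dd b)$ for the string $T[a]\ldots T[b-1]$. Strings are ordered lexicographically, and a proper prefix of a string is smaller than the string. Logarithms are binary, and we set $L=\lceil\log n\rceil$.

A \emph{comparison} takes two positions $p,q$ and reports which of $T[p]<T[q]$, $T[p]=T[q]$, and $T[p]>T[q]$ holds. We call it an \emph{equality} if the letters are equal and \emph{strict} otherwise. An algorithm has no other access to $T$.

Whenever we deal with rotations, positions are taken modulo $n$ and identified with $[0,n)$. The \emph{rotation} at position $p$ is $R_p=T[p\dd p+n)$. For $1\leq\lambda\leq n$, the \emph{$\lambda$-window} at position $p$ is $W_\lambda(p)=T[p\dd p+\lambda)$. Reversing the order of the alphabet turns the minimal rotation into the maximal one. We therefore compute the \emph{maximal} rotation, so that the larger string wins in both of our problems.

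We sample positions with a standard difference cover~\cite{Maekawa85}, in the way that Burkhardt and K\"arkk\"ainen~\cite{BK03} introduced for suffix sorting. We include the proof because we need a circular version.

\begin{lemma}[cf.~\cite{BK03}]\label{lem:anchors}
For every integer $\tau\geq 1$ with $\tau^2\leq n$, there is a set $A_\tau$ of at most $6n/\tau$ positions, called \emph{anchors}, that depends only on $n$ and $\tau$ and has the following property. Suppose that the order of the rotations at the anchors is known, including ties. If $W_{\tau^2}(p)=W_{\tau^2}(q)$, then the order of $R_p$ and $R_q$ can be determined without any comparison.
\end{lemma}
\begin{proof}
Call an integer $x$ \emph{marked} if $x\bmod\tau^2<\tau$ or $\tau$ divides $x$. Let $A_\tau$ consist of the residues modulo $n$ of the marked integers in $[0,n+\tau^2)$. Then $|A_\tau|\leq 2\tau(n/\tau^2+2)\leq 6n/\tau$.

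Given $p,q\in[0,n)$, write $q-p=a\tau-b$ with integers $a$ and $b\in[0,\tau)$. Choose $s\in[0,\tau^2)$ with $p+s\equiv b\pmod{\tau^2}$. Then $p+s$ and $q+s$ are both marked, and hence they are anchors. Since the two windows are equal, we have $R_p=UV$ and $R_q=UV'$ with $|U|=s$. These strings compare in the same way as $R_{p+s}=VU$ and $R_{q+s}=V'U$.
\end{proof}

We also use the following result, which we apply only to a short fragment of $T$.

\begin{lemma}[\cite{Duval83,CP91}]\label{lem:linear}
The maximal suffix of a string of length $m$ can be found with $\cO(m)$ comparisons in $\cO(m)$ time.
\end{lemma}

\section{Minimal Rotation Using Anchors}\label{sec:rot}

We prove the following result.

\begin{theorem}\label{the:rot}
All starting positions of the minimal rotation of a string of length $n$ can be found deterministically with $n+\cO(n/\log\log n)$ comparisons in $\cO(n^2)$ time.
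\end{theorem}

The plan is as follows. Sorting the rotations at the anchors takes few strict comparisons but possibly many equalities. If it takes $n-c$ equalities, then only $c$ classes of positions remain. We show that, for a suitable $\lambda$, the maximal $\lambda$-window can then be found with $c+o(n)$ further comparisons, so that the two counts add up to $n+o(n)$. Ties between the occurrences of this window are broken by Lemma~\ref{lem:anchors}. The first step requires $\lambda$ to be small and the second requires it to be large. We reconcile the two by trying several sets of anchors.

\paragraph{Scans and Equations.} We maintain a partition of the positions into \emph{classes}, which are initially singletons. As in the longest common extension algorithm of Gawrychowski et al.~\cite{GKRW16}, its purpose is to avoid comparing letters that are already known to be equal.

\begin{definition}[Scan]
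A \emph{scan} of two distinct positions $p,q$ considers $s=0,1,\ldots,n-1$ in turn. If $p+s$ and $q+s$ are in the same class, it moves on. Otherwise it compares $T[p+s]$ with $T[q+s]$. It merges their classes and moves on if they are equal, and it stops if they are not. The scan records the \emph{equation} $(p,q,\ell)$, where $\ell$ is the length of the longest common prefix of $R_p$ and $R_q$.
\end{definition}

A scan determines the order of $R_p$ and $R_q$, and it makes at most one strict comparison.

\begin{definition}[Representatives]
Let $\cE$ be a set of equations and let $\lambda\geq1$. The graph $G_\lambda$ has vertex set $[0,n)$ and an edge $\{p+s,q+s\}$ for every $(p,q,\ell)\in\cE$ and every $s$ with $0\leq s\leq\ell-\lambda$. The set $P_\lambda$ of \emph{representatives} consists of the smallest vertex of each connected component of $G_\lambda$.
\end{definition}

Positions in the same component of $G_\lambda$ have the same $\lambda$-window. Every $\lambda$-window of $T$ therefore occurs at some position of $P_\lambda$. Moreover, if $\cE$ consists of the equations of all scans made up to some moment, then the classes at that moment are the components of $G_1$. Every equality merges two classes, so these scans have made exactly $n-|P_1|$ equalities.

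\begin{example}
Let $T=\texttt{abcabcabd}$. A scan of $0$ and $3$ makes five equalities and one strict comparison, and it records $(0,3,5)$. The classes become $\{0,3,6\}$, $\{1,4,7\}$, $\{2,5\}$, and $\{8\}$. The edges of $G_3$ are $\{0,3\}$, $\{1,4\}$, and $\{2,5\}$, and so $P_3=[0,3)\cup[6,9)$.
\end{example}

The next lemma shows that, with few equations, the representatives are hardly more numerous than the classes and form few intervals.

\begin{lemma}\label{lem:rep}
For every $\lambda\geq1$, we have $|P_\lambda|\leq|P_1|+\lambda|\cE|$, and $P_\lambda$ is a union of at most $|\cE|+1$ disjoint intervals.
\end{lemma}
\begin{proof}
The graph $G_{\lambda+1}$ is obtained from $G_\lambda$ by deleting at most one edge per equation. Deleting an edge creates at most one new component, and the smallest vertex of a component remains the smallest in its part. Hence
\begin{equation}\label{eq:step}
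P_\lambda\subseteq P_{\lambda+1}\qquad\text{and}\qquad|P_{\lambda+1}\setminus P_\lambda|\leq|\cE|.
\end{equation}
The first claim follows by induction on $\lambda$.

For the second claim, consider a maximal interval of $P_\lambda$ that starts at a position $x+1\in[1,n)$. Then $x\notin P_\lambda$. Suppose that also $x\notin P_{\lambda+1}$, so that $G_{\lambda+1}$ has a path from $x$ to some $y<x$. Adding $1$ modulo $n$ to both endpoints of an edge of $G_{\lambda+1}$ gives an edge of $G_\lambda$. Thus $G_\lambda$ has a path from $x+1$ to $y+1<x+1$, which contradicts $x+1\in P_\lambda$. We conclude that $x\in P_{\lambda+1}\setminus P_\lambda$. By~\eqref{eq:step}, there are at most $|\cE|$ such intervals, and one more interval starts at position $0$.
\end{proof}

\paragraph{Finding the Maximal Window.} We next use \emph{duels}~\cite{Shiloach79,Vishkin85}: a mismatch that follows $\ell$ matching letters rules out $\ell+1$ consecutive positions. We only hold duels between the left ends of two intervals of surviving positions. In this way every comparison rules out a new position, unless an interval is used up.

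\begin{lemma}\label{lem:duel}
Let $1\leq\lambda\leq n$ and let $W^*$ be the maximal $\lambda$-window of $T$. Suppose that we are given a set $P$ of positions that is a union of $r$ disjoint intervals and contains an occurrence of $W^*$. Then we can find all $p\in P$ with $W_\lambda(p)=W^*$ using at most $|P|+\lambda(r-1+L)$ comparisons.
\end{lemma}
\begin{proof}
We maintain a list of disjoint nonempty intervals, which are initially those of $P$. We call their positions \emph{live}. A position that ceases to be live is either \emph{discarded} or \emph{linked} to a live position. We repeat the following step while at least two positions are live.

If the list has only one interval, we first split it into two intervals whose lengths differ by at most one. We take two intervals $I=[p,p+a)$ and $J=[q,q+b)$ from the list, with $a\leq b$. We compare $T[p+s]$ with $T[q+s]$ for $s=0,1,\ldots,a+\lambda-2$, and we stop at the first mismatch.
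\begin{itemize}
\item If there is no mismatch, we link $p+s$ to $q+s$ for every $s\in[0,a)$. These two positions have the same $\lambda$-window.
\item Suppose that the first mismatch is at offset $\ell$. Call the interval on the side of the smaller letter the \emph{loser}. We remove its first $\ell+1$ positions, or all of its positions if it has fewer. Consider a removed position at offset $s\leq\ell$. If $s+\lambda>\ell$, then its $\lambda$-window is strictly smaller than the one at offset $s$ on the other side, and we discard it. Otherwise the two windows are equal and $s\leq\ell-\lambda<a$. The position at offset $s$ in the other interval is then live, and we link the removed position to it.
\end{itemize}
An interval that has become empty is deleted from the list.

Links join positions with equal $\lambda$-windows, and no occurrence of $W^*$ is ever discarded. Hence, at all times, following links from any occurrence of $W^*$ in $P$ leads to a live position. Each step removes at least one position and leaves one of the two intervals untouched. The process therefore ends with exactly one live position $z$. Since $P$ contains an occurrence of $W^*$, we have $W_\lambda(z)=W^*$. The required positions are $z$ and those whose links lead to $z$.

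A step that deletes no interval makes $\ell+1$ comparisons and removes $\ell+1$ positions. A step that deletes an interval makes at most $a+\lambda-1$ comparisons and removes at least $a$ positions. Each interval that is split lies within one half of the previously split interval, so there are at most $L$ splits. Thus at most $r-1+L$ intervals are deleted, and the bound follows.
\end{proof}

\paragraph{Choosing the Anchors.} Sorting $A_\tau$ produces about $nL/\tau$ equations, whereas Lemma~\ref{lem:anchors} needs windows of length $\lambda=\tau^2$. With these parameters, the term $\lambda|\cE|$ of Lemma~\ref{lem:rep} exceeds $n$. We therefore sort increasingly dense sets of anchors, until one of them causes few new equalities. We use this last set only to break ties, and we form the representatives from the equations of the earlier sets.

Let $h$ be the largest integer with $L^{2\cdot3^h}\leq n$. We may assume that $n$ is large enough for $h\geq1$, and then $h=\Theta(\log\log n)$. For $t=0,1,\ldots,h$, we set $\tau_t=L^{2\cdot3^{h-t}}$, so that
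\begin{equation}\label{eq:tau}
\tau_t\geq L^2\qquad\text{and}\qquad\tau_t^3=\tau_{t-1}\leq n\qquad\text{for }1\leq t\leq h.
\end{equation}
The algorithm has three steps.
\begin{enumerate}
\item For $t=1,2,\ldots,h$, we perform \emph{round} $t$: we sort the rotations at the anchors $A_{\tau_t}$ by merge sort, comparing two rotations by a scan. The classes are kept from one round to the next. We stop after the first round that makes at most $n/h$ equalities. From now on, $t$ denotes this round.
\item Let $\cE$ be the set of equations recorded in rounds $1,\ldots,t-1$, and let $\lambda=\tau_t^2$. We construct $G_\lambda$ and apply Lemma~\ref{lem:duel} to $P_\lambda$. Let $M$ be the union of the components of $G_\lambda$ that contain a reported position.
\item Using Lemma~\ref{lem:anchors} and the order computed in round $t$, we select and output the positions of $M$ whose rotation is the largest.
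\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{the:rot}]
All rounds together make at most $n-1$ equalities, so one of the $h$ rounds meets the stopping condition. If merge sort breaks ties by position, then it scans every pair of anchors that are adjacent in its output. The ties between anchors are therefore known as well.

The set $P_\lambda$ contains an occurrence of every $\lambda$-window, so Lemma~\ref{lem:duel} applies, and $M$ is the set of all occurrences of the maximal $\lambda$-window. Every starting position of the maximal rotation is in $M$. Any two positions of $M$ satisfy the hypothesis of Lemma~\ref{lem:anchors}. Hence Step 3 is correct and makes no comparisons.

We now count the comparisons. Round $u$ makes at most $|A_{\tau_u}|L\leq6nL/\tau_u$ scans. Since $\tau_{u-1}\geq2\tau_u$, the first $u$ rounds make at most $12nL/\tau_u$ scans in total. In particular, $|\cE|\leq12nL/\tau_{t-1}$; this also holds for $t=1$, when $\cE$ is empty. By~\eqref{eq:tau},
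\[
\lambda|\cE|\leq\frac{12nL}{\tau_t}\leq\frac{12n}{L}
\qquad\text{and}\qquad
\lambda L\leq\frac{nL}{\tau_t}\leq\frac{n}{L}.
\]
Let $c=|P_1|$ be the number of classes just before round $t$. The algorithm makes:
\begin{itemize}
\item exactly $n-c$ equalities in rounds $1,\ldots,t-1$;
\item at most $n/h$ equalities in round $t$;
\item at most $12nL/\tau_t\leq12n/L$ strict comparisons in rounds $1,\ldots,t$; and
\item at most $(c+\lambda|\cE|)+\lambda(|\cE|+L)\leq c+25n/L$ comparisons in Step 2, by Lemmas~\ref{lem:rep} and~\ref{lem:duel}.
\end{itemize}
The total is at most $n+n/h+37n/L=n+\cO(n/\log\log n)$.

For the running time, we store the class of each position in an array. There are $\cO(n)$ scans and $\cO(n)$ merges of classes, and each takes $\cO(n)$ time. The graph $G_\lambda$ has $\cO(n^2)$ edges, and the remaining work also takes $\cO(n^2)$ time.
\end{proof}

\paragraph{Discussion.} Theorem~\ref{the:rot} determines the leading constant, but it is a purely asymptotic result: the number $h$ of rounds grows very slowly. We do not know whether the term $\cO(n/\log\log n)$ can be replaced by $\cO(n^{1-\epsilon})$ for some constant $\epsilon>0$.

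\section{Maximal Suffix Using a Reserve}\label{sec:suf}

For the maximal suffix, a single left-to-right pass gives a smaller second-order term and almost linear time. We prove the following result.

\begin{theorem}\label{the:suf}
The maximal suffix of a string of length $n$ can be found deterministically with $n+\cO(n^{2/3})$ comparisons in $\cO(n\alpha(n))$ time.
\end{theorem}

In this section $T$ is not circular, and $p^*$ denotes the starting position of its maximal suffix.

\begin{definition}[Beaten and dead strings]
A string $Ux$, where $x$ is a letter, is \emph{beaten} if $Uy$ occurs in $T$ for some letter $y>x$. A string is \emph{dead} if it is a concatenation of zero or more beaten strings.
\end{definition}

\begin{lemma}\label{lem:dead}
If $T[a\dd b)$ is dead, then $p^*\notin[a,b)$.
\end{lemma}
\begin{proof}
Every nonempty suffix of a beaten string is beaten. Hence every suffix of $T$ that starts in $[a,b)$ has a beaten prefix $Ux$, and it is smaller than a suffix of $T$ that starts with $Uy$ for some $y>x$.
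\end{proof}

Being dead is a property of a string and not of one of its occurrences. If we learn that a new fragment equals a dead one, we can thus rule out all its positions at no extra cost.

\paragraph{State.} The algorithm keeps four integers $i,e,j,\ell$, with $0\leq i<e\leq j\leq j+\ell\leq n$. We call the variables $i$ and $j$ the \emph{pointers}, the interval $[i,e)$ the \emph{reserve}, and the interval $[e,j)$ the \emph{gap}. The suffixes at the two pointers are in a duel, and $\ell$ letters have matched so far. When the suffix at $i$ loses, we pay for the duel by removing positions from the reserve. We maintain four invariants.
\begin{description}
\item[Invariant 1:] $p^*\geq i$.
\item[Invariant 2:] $T[e\dd j)$ is dead.
\item[Invariant 3:] $T[i\dd i+\ell)=T[j\dd j+\ell)$.
\item[Invariant 4:] Every position $q$ of the gap has a \emph{tag}, which consists of a length $\mu$ with $0\leq\mu\leq q-e$ and the name of one of the two pointers. The string $T[e\dd q-\mu)$ is dead, and the \emph{tail} $T[q-\mu\dd q)$ occurs at the current position of the named pointer.
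\end{description}
By Invariant 3, a tail of length at most $\ell$ occurs at both pointers.

We set $K=\lceil n^{1/3}\rceil$ and $Z=K^2$, and we use two operations.

The operation $\Reset(p)$ sets $i=p$, $e=j=\min(p+Z,n)$, and $\ell=0$, and it deletes all tags. If $p\leq p^*$, then all four invariants hold afterwards.

To \emph{advance} a pointer $s\in\{i,j\}$, we require that $T[s\dd s+\ell+1)$ is beaten. We first update every tag that names $s$. If its length is at most $\ell$, we let it name the other pointer. Otherwise we decrease its length by $\ell+1$. We then increase $s$ by $\ell+1$ and set $\ell=0$. All existing tags remain valid. In the first case, the tail occurs at both pointers. In the second case, the tail starts with the beaten string $T[s\dd s+\ell+1)$, which joins the dead part, and the rest of the tail occurs at the new position of $s$.

\paragraph{Main Loop.} We start with $\Reset(0)$. While $j+\ell<n$, we compare $T[i+\ell]$ with $T[j+\ell]$ and proceed according to the outcome.
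\begin{enumerate}
\item If $T[i+\ell]=T[j+\ell]$, we increase $\ell$ by one.
\item If $T[i+\ell]>T[j+\ell]$, we give every position $q\in[j,j+\ell+1)$ a tag of length $q-j$ that names $i$. We then advance $j$.
\item If $T[i+\ell]<T[j+\ell]$, let $d=j-i$. If $\ell\geq d$, we first \emph{skip periods}: with $x=d\lfloor\ell/d\rfloor$, we increase each of $i,e,j$ by $x$, decrease $\ell$ by $x$, move every tag $x$ positions to the right, and let every tag name $i$. Now $\ell<d$, and we distinguish three cases.
\begin{enumerate}
\item If $i+\ell<e-1$, we advance $i$.
\item If $e-1\leq i+\ell\leq e+K$, we call $\Reset(j)$.
\item If $i+\ell>e+K$, then $q=i+\ell$ lies in the gap. Let $\mu$ be the length of its tag. We keep only the tags of $[e,q-\mu)$, move them $d$ positions to the right, and let them name $i$. We replace $(i,e,j,\ell)$ by $(j,\;e+d,\;j+\ell-\mu,\;\mu)$.
\end{enumerate}
\end{enumerate}

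\begin{lemma}\label{lem:inv}
Every iteration of the main loop preserves the four invariants.
\end{lemma}
\begin{proof}
Case 1 is immediate. In Case 2, the string $T[j\dd j+\ell+1)$ is beaten, so the extended gap is dead. The new tags are valid by Invariants 2 and 3.

In Case 3, the string $T[i\dd i+\ell+1)$ is beaten. By Invariant 1 and Lemma~\ref{lem:dead}, we have
\begin{equation}\label{eq:beyond}
p^*>i+\ell.
\end{equation}
Suppose that we skip periods. By Invariant 3, the string $T[i\dd j+\ell)$ has period $d$. As $x\leq\ell$ is a multiple of $d$, we have $T[i+x\dd j+x)=T[i\dd j)$. The new gap is therefore a copy of the old one, which gives Invariant 2. Every tail has length less than $d\leq\ell$. It is thus a prefix of $T[i\dd j)$, and so it occurs at $i+x$. This gives Invariant 4. Invariant 1 follows from~\eqref{eq:beyond}, and Invariant 3 follows by deleting the first $x$ letters on both sides. Skipping periods changes neither $d$ nor the positions $i+\ell$ and $j+\ell$. Hence, in the new state, $T[i\dd i+\ell+1)$ is still beaten and~\eqref{eq:beyond} still holds.

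In Case 3(a), the reserve stays nonempty and Invariant 1 follows from~\eqref{eq:beyond}.

In Cases 3(b) and 3(c), inequality~\eqref{eq:beyond} gives $p^*\geq e$, and then Invariant 2 and Lemma~\ref{lem:dead} give $p^*\geq j$. This settles Case 3(b), as well as Invariant 1 in Case 3(c).

For the rest of Case 3(c), all symbols refer to the state before the replacement. By Invariant 3, the fragment $T[i\dd q)$ occurs again $d$ positions to the right. The new gap is $[e+d,\,q-\mu+d)$. It holds a copy of $T[e\dd q-\mu)$, which is dead by the tag of $q$. This gives Invariant 2. The tail of $q$ and the tails of all retained tags have length at most $q-e\leq\ell$. They thus occur at $j$, which is the new value of $i$. For the retained tags this gives Invariant 4. For $q$ it gives
\[
T[j\dd j+\mu)=T[q-\mu\dd q)=T[j+\ell-\mu\dd j+\ell),
\]
which is Invariant 3 for the new state.
\end{proof}

\begin{lemma}\label{lem:count}
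The main loop ends after at most $n+3n/K$ iterations.
\end{lemma}
\begin{proof}
None of $i,e,j$ ever decreases. Case 3(c) increases $i$ by $d>\ell>K$, so it occurs at most $n/K$ times. Case 3(b) either increases $e$ by at least $Z$, or it sets $e=j=n$ and ends the loop. As initially $e=\min(Z,n)$, this case occurs at most $n/Z$ times.

Consider the potential
\[
\Phi=(e-i)+(n-j-\ell).
\]
It equals $n$ initially and it is always positive. Skipping periods leaves $\Phi$ unchanged, and so does Case 3(c). Each of Cases 1, 2, and 3(a) decreases $\Phi$ by exactly one. Case 3(b) sets $\Phi$ to $n-j$, which changes it by $i+\ell-e\leq K$. Hence Cases 1, 2, and 3(a) occur at most $n+Kn/Z$ times in total. The number of iterations is at most $n+Kn/Z+n/Z+n/K\leq n+3n/K$.
\end{proof}

\paragraph{Emptying the Reserve.} When the loop ends, the reserve may still contain several candidates. The next lemma shows that a short fragment decides between them.

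\begin{lemma}\label{lem:end}
When the main loop ends, let $f=\min(i+2Z,n)$. The maximal suffix of $T[i\dd f)$ is $T[p^*\dd f)$.
\end{lemma}
\begin{proof}
We have $j+\ell=n$. By Invariant 3, every suffix of $T$ that starts in $[j,n)$ is a proper prefix of an earlier suffix. Together with Invariants 1 and 2, this shows that $p^*\in[i,e)$. The length of the reserve never exceeds $Z$, so $p^*<i+Z$.

If $f=n$, we are done. Otherwise, suppose that $T[p\dd f)>T[p^*\dd f)$ for some $p\in[i,f)$. This cannot be due to a mismatch, since $T[p^*\dd n)$ is maximal. Thus $p<p^*$ and $T[p^*\dd f)$ is a prefix of $T[p\dd f)$. Let $U=T[p\dd p^*)$. As $f-p^*>Z>|U|$, we have $T[p\dd n)=UUY$ and $T[p^*\dd n)=UY$ for a possibly empty suffix $Y$ of $T$. Maximality gives $UY>Y$. But then $UUY>UY$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:suf}]
We run the main loop and then apply Lemma~\ref{lem:linear} to the fragment of Lemma~\ref{lem:end}. Each iteration makes one comparison. By Lemma~\ref{lem:count}, the total number of comparisons is at most $n+3n/K+\cO(Z)=n+\cO(n^{2/3})$.

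It remains to implement the tags. We keep them in a union-find structure. For each pointer $s$ and each integer $y$, there is one bucket, which holds the tags that name $s$ and whose length $\mu$ satisfies $s+\mu=y$. A tag is read with one find operation. When $s$ advances, its buckets with $y>s+\ell$ need no update. Each of its $\ell+1$ buckets with $s\leq y\leq s+\ell$ is united with a bucket of the other pointer. We charge these operations, and the creation of tags in Case 2, to the increase of $s$.

When we skip periods, and in Cases 3(b) and 3(c), we read the fewer than $d$ existing tags and rebuild the structure. We charge this to the increase of $i$, which is at least $d$. The pointers never decrease, so there are $\cO(n)$ union-find operations in total. They take $\cO(n\alpha(n))$ time~\cite{Tarjan75}.
\end{proof}

\section{A Lower Bound for Lyndon Factorization}\label{sec:lyn}

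A \emph{Lyndon word} is a nonempty string that is smaller than each of its nonempty proper suffixes. Every string can be written in exactly one way as a lexicographically nonincreasing sequence of Lyndon words~\cite{CFL58}. Duval~\cite{Duval83} computed this \emph{Lyndon factorization} with at most $3n/2$ comparisons, and he derived algorithms for extremal suffixes and rotations from it. We show that the bounds of the previous sections do not extend to the whole factorization.

In this section the letters are rational numbers. Only their relative order matters, so an alphabet of $n$ letters suffices. If all letters are distinct, the factors start exactly at the letters that are smaller than all preceding ones.

\begin{lemma}\label{lem:four}
Computing the Lyndon factorization of a string of length $4$ requires $4$ comparisons in the worst case.
\end{lemma}
\begin{proof}
Call the four positions $a,b,c,d$, from left to right, and suppose that an algorithm always makes at most three comparisons. In a string of distinct letters, exchanging two letters of consecutive ranks affects only the comparison between them. If this exchange alters the starting positions of the factors, then the algorithm must make that comparison. This determines the following sets of comparisons.
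\begin{itemize}
\item On input $4321$, the algorithm compares $ab$, $bc$, and $cd$.
\item On input $3421$, it compares $ab$, $ac$, and $cd$.
\item On input $2341$, it compares $ab$ and $ad$. Its third comparison is $ac$ or $bc$, as otherwise it would not notice if the letter $4$ were replaced by $3/2$.
\end{itemize}
The first comparison is the same on all inputs, so it is $ab$. Its outcome is the same on $3421$ and $2341$, so after this outcome the second comparison is $ac$.

Now consider the inputs $2421$, $2423$, and $2425$. On each of them the algorithm compares $ab$ and $ac$, with the same outcomes. Their factorizations $24\cdot2\cdot1$, $24\cdot23$, and $2425$ have three different sets of starting positions. However, any single comparison has at most two different outcomes on these three inputs, a contradiction.
\end{proof}

\begin{theorem}\label{the:lyn}
Every deterministic algorithm that computes the Lyndon factorization of a string of length $n$ makes at least $n-1+\lfloor n/4\rfloor$ comparisons in the worst case.
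\end{theorem}
\begin{proof}
Write $n=4m+r$ with $0\leq r<4$. We divide the positions into $m$ blocks of length $4$, followed by $r$ blocks of length $1$. We consider only inputs in which the letters of the $k$th block lie strictly between $-k$ and $-k+1$. The Lyndon factorization of such an input is the concatenation of the factorizations of its blocks. The outcome of a comparison between two different blocks is the same for all such inputs.

For each block, consider the worst-case number of further comparisons within the block that are needed to determine its factorization. By Lemma~\ref{lem:four}, this number is initially at least $4$ for a block of length $4$. An adversary can answer each comparison within the block so that the number decreases by at most one, and no other comparison affects it. The algorithm is thus forced to make at least $4m$ comparisons within blocks.

In the same execution, the comparisons between blocks must connect all $m+r$ blocks. Otherwise, add a large constant to all letters of the blocks that are not connected to the first block. No outcome changes. However, the first position of a modified block no longer starts a factor, because its letter is now larger than $T[0]$. The total number of comparisons is therefore at least $4m+(m+r-1)=n-1+m$.
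\end{proof}

\section{Other Works on Extremal Rotations and Comparisons}\label{sec:related}

\paragraph{Extremal Rotations and Suffixes.} Apostolico and Crochemore~\cite{AC91} studied the canonization of all substrings of a string. Kociumaka~\cite{Kociumaka16} showed that, over an integer alphabet, the minimal rotation of any fragment can be reported in constant time after linear-time preprocessing. Akmal and Jin~\cite{AJ22} gave a quantum algorithm for the minimal rotation that runs in $n^{1/2+o(1)}$ time. The works closest to ours remain those of Shiloach~\cite{Shiloach81}, Duval~\cite{Duval83}, and Franceschini and Hagerup~\cite{FH11}. In particular, Cases 1 and 2 of our main loop are the usual steps of left-to-right maximal suffix algorithms~\cite{Duval83,CP91}, and the tags play a role similar to that of the failure function in Booth's algorithm~\cite{Booth80}.

\paragraph{General Ordered Alphabets.} Gawrychowski et al.~\cite{GKRW16} combined difference covers with union-find structures to answer longest common extension queries in the comparison model. Step 1 of our rotation algorithm uses the same two ingredients. On their own, they bound the number of equalities by $n-1$, which is already our entire budget. Lemmas~\ref{lem:rep} and~\ref{lem:duel} and the choice of the round $t$ are what allow us to deduct almost all of these equalities from the cost of finding the maximum.

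\paragraph{Substring Equations.} Systems of equations between fragments, and the classes of positions that they induce, were studied in~\cite{GKRRW20}. The first claim of Lemma~\ref{lem:rep} is analogous to the bound on the number of distinct substrings of a given length in terms of string attractors and macro schemes~\cite{KP18}.

\end{document}
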